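\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hypertexnames=false]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\mathrm{int}}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Alexander trick for homology spheres, by engulfing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galatius and Randal-Williams proved that the boundary-fixing homeomorphisms of a compact contractible manifold of dimension at least $6$ form a weakly contractible group. We give a short proof, in which engulfing and an explicit conjugation deform any compact family of homeomorphisms until it is supported in a disc.
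\end{abstract}
\maketitle

\section{Introduction}

\subsection{Contractible manifolds}
For a compact manifold $M$, write $\Homeo_\partial(M)$ for the group of homeomorphisms fixing $\partial M$ pointwise, with the compact-open topology. Our aim is a direct proof of the following theorem of Galatius and Randal-Williams \cite[Theorem A]{GRW}.

\begin{MainThm}\label{thm:A}
For every compact contractible topological manifold $\Delta$ of dimension $d \geq 6$, the group $\Homeo_\partial(\Delta)$ is weakly contractible.
\end{MainThm}

For a disc this is Alexander's theorem \cite{Alexander}, proved by rescaling. In general $\partial\Delta$ is only a homology sphere, and when it has non-trivial fundamental group $\Delta$ is not a cone on it.

In \cite{GRW} the theorem is first reduced, using parameterised smoothing theory, the group of homotopy spheres and isotopy extension, to the contractibility of a space of smooth embeddings of a one-sided $h$-cobordism. That is then proved in two ways: by calculating the layers of the embedding calculus tower and appealing to its convergence, and by comparing two semi-simplicial resolutions. Krannich and Kupers \cite[Theorem 6.18]{KK} have extended the first method to $d=5$. An elementary proof of the convergence of embedding calculus has recently been outlined in \cite{Report}, which would lighten one ingredient of that method.

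The proof below works with the given family of homeomorphisms throughout, and needs neither the reduction nor any space of embeddings. Beyond basic algebraic and piecewise linear (PL) topology it quotes three classical results, none of which involves parameters: the existence of a PL structure on $\Delta$, the elimination of handles of low index, and Stallings' engulfing theorem. The smooth forms of the first two are also used in \cite{GRW}.

\subsection{Acyclic inclusions}
An inclusion of polyhedra $A \subset L$ is \emph{acyclic} if $H_*(L,A;\mathcal{A})=0$ for every local coefficient system $\mathcal{A}$ on $L$. Theorem \ref{thm:A} will follow from a statement which holds in any PL manifold of high enough dimension.

\begin{MainThm}\label{thm:B}
Let $M$ be a compact PL manifold of dimension $d \geq 5$ with non-empty connected boundary, and let $P \subset M$ be a compact subpolyhedron of dimension $\leq d-3$ such that the inclusion of $\partial M$ into $L := \partial M \cup P$ is acyclic. Then every map
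$$h : X \longrightarrow \Homeo_\partial(M), \qquad x \longmapsto h_x,$$
from a compact metric space is homotopic to one for which all the $h_x$ are the identity on a common neighbourhood of $L$.
\end{MainThm}

The closest earlier argument is the second proof in \cite[Section 3]{GRW}, and we take from it the main geometric idea. This is that the kernel of $\pi_1(\partial M) \to \pi_1(L)$ can be killed by $2$-discs which miss $P$ by general position, and that adding these discs turns an acyclic inclusion into a homotopy equivalence. We also transport a compactly supported isotopy along an open embedding, a standard device in the study of homeomorphism groups (compare \cite{Kister, EK}). Our contribution is the deformation \eqref{eq:formula} built from these. It solves the problem locally in $X$ while neither undoing earlier progress nor obstructing later steps, so the local solutions can simply be applied one after another.

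\begin{remark}
The smoothing theory square in \cite[Section 1.3]{GRW} can be read in either direction, so Theorem \ref{thm:A} gives back the equivalence $\Diff_\partial(D^d) \simeq \Diff_\partial(\Delta)$ for smooth $\Delta$. We do not reprove the theorem on smooth embeddings in \cite{GRW}, nor the case $d=5$ from \cite{KK}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:A}, using Theorem \ref{thm:B}}
We need a polyhedron $L$ whose complement is Euclidean space. It comes from standard handle theory, and is a spine of the one-sided $h$-cobordism considered in \cite{GRW}.

\begin{lemma}\label{lem:spine}
A manifold $\Delta$ as in Theorem \ref{thm:A} has non-empty connected boundary. It admits a PL structure and a compact subpolyhedron $P$ of dimension $\leq d-3$ such that $\partial\Delta \subset L := \partial\Delta \cup P$ is acyclic and $\Delta \setminus L$ is homeomorphic to $\bR^d$.
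\end{lemma}

\begin{proof}
A topological manifold of dimension $\geq 6$ with $H^4(-;\bZ/2)=0$ admits a PL structure \cite[Essay IV, \S 10]{KS}. Choose one on $\Delta$, choose a PL $d$-disc $D \subset \Int(\Delta)$, and put $C := \Delta \setminus \Int(D)$. By van Kampen's theorem $C$ is simply connected, and by excision $H_*(C,\partial D;\bZ)=0$. Hence $\partial D \to C$ is a homotopy equivalence, and Lefschetz duality gives $H_*(C,\partial\Delta;\bZ)=0$. Thus $\partial\Delta$ is non-empty and connected, and $\partial\Delta \subset C$ is acyclic.

A compact PL cobordism of dimension $\geq 6$ which is $2$-connected relative to one end has a handle decomposition on that end with no handles of index $\leq 2$ (see \cite{Wall}, or \cite[Chapter 6]{RS} for the simply connected case needed here). Apply this to $(C,\partial D)$ and pass to the dual decomposition. Then $C$ is built from a collar on $\partial\Delta$ using handles of index $\leq d-3$.

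It follows that $C$ collapses to a polyhedron $L = \partial\Delta \cup P$ with $\dim P \leq d-3$. Indeed, suppose that the union of the collar and the first few handles has such a collapse. Collapse the next handle to the union of its core and attaching region. Make the earlier collapse simplicial, with the attaching sphere a subcomplex, arrange it in order of decreasing dimension \cite[Chapter II]{Hudson}, and stop once no simplices of dimension $>d-3$ remain outside $\partial\Delta$. This does not touch the attaching sphere, which has dimension $\leq d-4$, so it can still be done with the core attached.

In particular $\partial\Delta \subset L$ is acyclic. If $D' \subset \Int(D)$ is a smaller concentric disc, then $\Delta \setminus \Int(D')$ is a manifold neighbourhood of $L$ which collapses to $L$, so is a regular neighbourhood. Removing $L$ from it therefore leaves $\partial D' \times [0,1)$, and $\Delta \setminus L \cong D' \cup (\partial D' \times [0,1)) \cong \bR^d$.
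\end{proof}

Now let $h : S^k \to \Homeo_\partial(\Delta)$ be a map, with $k \geq 0$. By Theorem \ref{thm:B} we may assume that all the $h_x$ are the identity on an open neighbourhood of $L$. They are then supported in a single compact subset of $\Delta \setminus L \cong \bR^d$. In these coordinates Alexander's homotopy $y \mapsto t\,h_x(y/t)$ for $0 < t \leq 1$, extended by the identity over $L$ and at $t=0$, is a nullhomotopy of $h$. This proves Theorem \ref{thm:A}.

\section{Proof of Theorem \ref{thm:B}: Engulfing and conjugation}

Let $M$, $P$ and $L$ be as in Theorem \ref{thm:B}. Given $h_x$, we will find a $2$-dimensional polyhedron $K$ missing both $P$ and $h_x(P)$, and an isotopy supported near $L \cup K$ which pushes $L$ close to $\partial M \cup K$. There is an embedding equal to $h_x$ near $L$ and to the identity near $\partial M \cup K$, and conjugating it by the isotopy makes it the identity near $L$.

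\subsection{Caps}
Acyclicity in degree zero, with coefficients in $\bZ$ and then $\bZ[\pi_1(L)]$, shows that $L$ is connected and that $\pi_1(\partial M) \to \pi_1(L)$ is surjective. Both groups are finitely presented, so the kernel is normally generated by finitely many loops $\gamma_1, \ldots, \gamma_r$ in $\partial M$.

\begin{definition}
A \emph{cap} is a compact subpolyhedron $K \subset M \setminus P$ of dimension $\leq 2$ such that $\partial M \cup K$ is connected and each $\gamma_l$ is nullhomotopic in it.
\end{definition}

\begin{lemma}\label{lem:caps}
For each $g \in \Homeo_\partial(M)$ there is a cap disjoint from $g(P)$.
\end{lemma}

\begin{proof}
Attach an external collar to form $M^+ := M \cup (\partial M \times [0,\infty))$, and extend $g$ by the identity. Let $E$ be a disjoint union of $r$ two-dimensional discs. In the space of continuous maps $E \to M^+$, consider those sending, for each $l$, the $l$th boundary circle to a loop in $\partial M \times (0,\infty)$ whose projection to $\partial M$ is freely homotopic to $\gamma_l$. They form an open set, which is non-empty since each $\gamma_l$ is nullhomotopic in $L \subset M$.

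As $2 + \dim P < d$, the maps which miss $P$ form an open dense set, by PL approximation and general position. Composition with $g$ is a homeomorphism of the mapping space, so the maps which miss $g(P)$ also form an open dense set. The intersection of these three sets is open and non-empty, so it contains a PL map $\kappa$. Put $K := \kappa(E) \cap M$. If $\rho : M^+ \to M$ collapses the collar, then $\partial M \cup K = \partial M \cup \rho\kappa(E)$, so $K$ is a cap.
\end{proof}

\subsection{Engulfing}
We use the engulfing theorem in the following form \cite{Stallings}, \cite[Theorem 4.2.1]{Rushing}. All isotopies start at the identity.

\begin{theorem}[Stallings]\label{thm:Stallings}
Let $V'$ be a PL $d$-manifold without boundary and $U' \subset V'$ an open subset such that $(V',U')$ is $(d-3)$-connected. Let $Q \subset V'$ be a closed subpolyhedron of dimension $\leq d-3$ with $Q \setminus U'$ compact. Then there is a compactly supported isotopy $\psi_s$ of $V'$, $s \in [0,1]$, with $Q \subset \psi_1(U')$.
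\end{theorem}

Suppose that $K_1, \ldots, K_n$ are caps, which may meet each other, and let $F$ be their union. Triangulate $M$ with $\partial M$, $P$ and the $K_j$ as subcomplexes, and subdivide barycentrically at least once. If $Z$ is a union of some of these subcomplexes, let $N(Z)$ be the union of the open stars of its vertices. This is an open neighbourhood of $Z$ which deformation retracts to $Z$, and repeated subdivision makes it arbitrarily small. It satisfies $N(Z \cup Z') = N(Z) \cup N(Z')$.

\begin{lemma}\label{lem:push}
Let $K$ be one of the $K_j$, and put
$$U := N(\partial M \cup K), \qquad V := N(L \cup K) = U \cup N(P).$$
There is an isotopy $\varphi_s$ of $M$, supported in a compact set $S \subset V \setminus (\partial M \cup F)$, such that $\varphi_1(L) \subset U$.
\end{lemma}

\begin{proof}
The connected polyhedra $L$ and $\partial M \cup K$ intersect in $\partial M$. The $\gamma_l$ are already nullhomotopic in $\partial M \cup K$, so by van Kampen's theorem the inclusion $\partial M \cup K \subset L \cup K$ is an isomorphism on $\pi_1$. By excision it is acyclic. The inclusion $U \subset V$ therefore has these two properties too.

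Form $U' \subset V'$ by deleting $\partial M \cup F$ from $U$ and $V$. As $F$ has codimension $\geq 3$, this changes neither $\pi_0$ nor $\pi_1$ of either manifold. As $F$ is a subcomplex disjoint from $P$, it misses $N(P)$. The closed set deleted from $V$ thus lies in $U$, and by excision the relative homology is unchanged as well. So $U' \subset V'$ is acyclic and an isomorphism on $\pi_1$, and is a homotopy equivalence by Whitehead's theorem.

The polyhedron $Q := P \setminus \partial M$ is closed in $V'$, and $Q \setminus U' = P \setminus U$ is compact. Take $\psi_s$ from Theorem \ref{thm:Stallings}, and let $\varphi_s$ be $\psi_s^{-1}$ extended by the identity.
\end{proof}

\subsection{The deformation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
First shrink $M$ into its interior along a collar, conjugating the $h_x$ accordingly and extending them by the identity. After this homotopy the $h_x$ are the identity on a common neighbourhood of $\partial M$.

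By Lemma \ref{lem:caps}, for each $x \in X$ there is a cap missing $h_x(P)$, and it also misses $h_y(P)$ for all $y$ near $x$. By compactness we obtain caps $K_1, \ldots, K_n$ and continuous functions $\lambda_1, \ldots, \lambda_n : X \to [0,1]$, with closed supports $X_1, \ldots, X_n$, such that the sets $\lambda_j^{-1}(1)$ cover $X$ and $K_j$ misses $h_x(P)$ for all $x \in X_j$. These choices stay fixed from now on. Put $Y_i := \bigcup_{j \leq i} \lambda_j^{-1}(1)$. We show by induction on $i$ that $h$ can be deformed to satisfy:
\begin{enumerate}[(1)]
\item the $h_x$ with $x \in X$ are the identity on a common neighbourhood of $\partial M$;
\item $h_x(P) \cap K_j = \emptyset$ for all $j$ and all $x \in X_j$;
\item the $h_x$ with $x \in Y_i$ are the identity on a common neighbourhood of $L$.
\end{enumerate}
These hold for $i=0$, as $Y_0 = \emptyset$, and the case $i=n$ proves the theorem.

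Suppose that they hold for $i-1$. By compactness we may take the triangulation so fine that
\begin{enumerate}[(a)]
\item $N(P) \cap N(K_i) = \emptyset$;
\item $h_x(N(P)) \cap N(K_j) = \emptyset$ for all $j$ and all $x \in X_j$;
\item $h_x$ is the identity on $N(\partial M)$ for all $x$, and on $N(L)$ for $x \in Y_{i-1}$.
\end{enumerate}
Let $U$, $V$, $\varphi_s$ and $S$ be given by Lemma \ref{lem:push} for $K = K_i$. For $x \in X_i$ define
$$e_x : V \longrightarrow M, \qquad e_x := \begin{cases} h_x & \text{on } N(P),\\ \id & \text{on } U. \end{cases}$$
By (a) the overlap $N(P) \cap U$ lies in $N(\partial M)$, where the two definitions agree by (c). The map $e_x$ is injective: if $h_x(p) = u$ with $p \in N(P)$ and $u \in U$, then $u \in N(\partial M)$ by (b), so $h_x(u) = u$ and hence $p = u$. The injection $(x,v) \mapsto (x,e_x(v))$ agrees with a homeomorphism of $X_i \times M$ on each of the open sets $X_i \times N(P)$ and $X_i \times U$, so it is an open embedding $X_i \times V \to X_i \times M$. The image of $X_i \times S$ is compact. Hence $e_x \varphi_s e_x^{-1}$, extended by the identity outside $e_x(V)$, is a homeomorphism of $M$ depending continuously on $(x,s) \in X_i \times [0,1]$. Define
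\begin{equation}\label{eq:formula}
H_{x,s} := \varphi_s^{-1} \circ (e_x \varphi_s e_x^{-1}) \circ h_x.
\end{equation}
Then $H_{x,0} = h_x$. Since $h_x = e_x$ on $N(L)$, we have
\begin{equation}\label{eq:conj}
H_{x,s} = \varphi_s^{-1} e_x \varphi_s \quad \text{on } N(L).
\end{equation}

Deform $h$ by the homotopy which at time $t \in [0,1]$ sends $x$ to $H_{x,t\lambda_i(x)}$ if $x \in X_i$, and to $h_x$ if $\lambda_i(x) = 0$. These two closed sets cover $X$ and the definitions agree on their intersection, so the homotopy is continuous. It remains to check (1)--(3) for the family at time $1$.

For (1), all three factors in \eqref{eq:formula} are the identity on the neighbourhood $N(\partial M) \setminus S$ of $\partial M$. In particular the homotopy stays in $\Homeo_\partial(M)$.

For (2), let $x \in X_i \cap X_j$ and $p \in P$. The point $\varphi_s(p)$ lies in $V = U \cup N(P)$. If it lies in $U$, then \eqref{eq:conj} gives $H_{x,s}(p) = p$, which is not in $K_j$. If it lies in $N(P)$, then $e_x\varphi_s(p) = h_x\varphi_s(p) \notin K_j$ by (b). As $\varphi_s$ fixes $K_j$ pointwise, \eqref{eq:conj} again gives $H_{x,s}(p) \notin K_j$.

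For (3), if $x \in X_i \cap Y_{i-1}$ then $e_x$ is the inclusion by (c), so $H_{x,s} = h_x$ for all $s$. Thus the family is unchanged over $Y_{i-1}$, where it is the identity on $N(L)$. If $\lambda_i(x) = 1$, the new homeomorphism is $H_{x,1}$. By \eqref{eq:conj} it is the identity on $N(L) \cap \varphi_1^{-1}(U)$, an open set which does not depend on $x$ and which contains $L$ because $\varphi_1(L) \subset U$. This completes the induction.
\end{proof}

\end{document}
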